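\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{A universality theorem for nonplanar on-shell forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

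\begin{abstract}
A bipartite graph with $n$ boundary vertices determines a boundary measurement map to a Grassmannian $\Gr_{k,n}$ and, if it is reduced, an on-shell form on the image. These objects are well understood for planar graphs and for top cells with $k=2$. We prove that they are universal for every fixed $k\ge 4$. Any rational map over $\bQ$, multiplied by an identity map, is a boundary measurement map, up to a birational change of the source and an open embedding of the target. Consequently every unirational variety over $\bQ$ occurs stably as an on-shell variety and as a pole of an on-shell form, some on-shell varieties have no cluster structure, and recognizing reduced graphs is at least as hard as Edmonds' problem. For every $k\ge3$ we also show that boundary measurement attains every degree, and that its degree is $\#\mathrm P$-hard to compute.
\end{abstract}

\maketitle
\tableofcontents

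\section{Introduction}

A bipartite graph $G$ with boundary vertices $1,\dots,n$ determines a rational map $\bM^G$, called \emph{boundary measurement}, from a torus of edge weights to a Grassmannian $\Gr_{k,n}$. The closure $Y_G$ of its image is the \emph{on-shell variety} of $G$. If $G$ is \emph{reduced}, which essentially means that $\bM^G$ is generically finite, then the invariant form of the torus pushes forward to the \emph{on-shell form} $\omega_G$ on $Y_G$. In physics these forms compute cuts of scattering amplitudes in $\mathcal N=4$ super Yang--Mills theory \cite{AH16}. A reduced graph with $Y_G=\Gr_{k,n}$ is called \emph{top-cell}.

Two families of graphs are well understood. If $G$ is planar, Postnikov \cite{Po} showed that reducedness is a combinatorial condition and that $\bM^G$ has degree one when it holds. The variety $Y_G$ is then a positroid variety. It is normal and Cohen--Macaulay \cite{KLS}, and its open part has a cluster structure \cite{GL}. For $k=2$, Lisitsyn, Pratt, Sherman-Bennett and Trnka \cite{LPST} characterized top-cell graphs by a Hall-type condition and showed that the degree is again one. They also proved the determinantal formula for $\omega_G$ from \cite{AH15} and related its numerator to the hypertree divisors of \cite{CT}. For larger $k$ they left several questions open. Which graphs are reduced? What is the degree of $\bM^G$? What does the numerator of $\omega_G$ look like? Does the image of $\bM^G$ have a cluster structure?

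This paper shows that for each fixed $k\geq 4$, boundary measurement maps are as complicated as arbitrary rational maps. Given any rational map $F:\bA^m\dashrightarrow\bA^r$ over $\bQ$, we construct a graph $G$ and an open subset $\bA^r\times U$ of $\Gr_{k,n}$ such that
\[
\bM^G=F\times\id_U
\]
in suitable birational coordinates on the torus. If $F$ is generically finite, then $G$ is reduced and $F_*(d\log x_1\wedge\dots\wedge d\log x_m)$ is an iterated residue of $\omega_G$. This is Theorem~\ref{thm:main}. It has the following consequences for each $k\ge4$.
\begin{itemize}
\item Up to stable birational equivalence, the on-shell varieties are exactly the unirational varieties over $\bQ$, and so are the polar divisors of top-cell forms. In particular, some on-shell varieties have no cluster structure. Every singularity of such a unirational variety occurs on an on-shell variety, up to a smooth factor.
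\item Even when $\bM^G$ has degree one, the form $\omega_G$ can vanish to arbitrarily high order along a cylinder over any given hypersurface defined over $\bQ$.
\item Deciding whether a graph is reduced is at least as hard as deciding whether a symbolic determinant vanishes identically.
\item Every positive integer is the degree of a top-cell graph, and computing the degree is $\#\mathrm P$-hard. We prove this for $k=3$ as well.
\end{itemize}

The difficulty is that the edge weights are independent variables. We may neither prescribe a weight nor set two weights equal. So a graph which tries to add two quantities $g$ and $g'$ produces $g+sg'$, with a new variable $s$. In Section~\ref{sec:constructions} we introduce a class of graphs in which such auxiliary variables can be tracked and split off. In Section~\ref{sec:arithmetic} we carry out exact arithmetic in their presence. The key step is Lemma~\ref{lem:slopes}, which uses a fourth coordinate to turn auxiliary variables into exact coefficients, so that they can be cancelled afterwards. We prove the main theorem in Section~\ref{sec:main} and derive the consequences in Section~\ref{sec:consequences}.

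\vspace{12pt}

\noindent\textbf{Relation to prior work.} We use the foundations of \cite{LPST}, in particular their description of $\bM^G$ by vector-relation configurations, which goes back to \cite{AGPR} for planar graphs. Nonplanar forms with $k=2$ are studied further in \cite{LOST}. For $k=3$, poles which are not Pl\"ucker coordinates appear in \cite{FGPW,BFGW}, and the survey of $\Gr_{3,6}$ in \cite{BFGW} contains a graph of degree two; see \cite[Example 2.13]{LPST}. A similar two-to-one example was found in network identification \cite{Ha}. We know of no earlier example of an on-shell variety which is not rational.

Our theorem is in the spirit of the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Vak}, and Lemma~\ref{lem:slopes} is a relative of von Staudt's geometric arithmetic. Mn\"ev's method imposes equations by forcing points into special position, which is not available when the parameter space is a torus. The idea of revealing one function of some hidden inputs, by revealing several simple functions masked with fresh variables, comes from randomized encodings in cryptography \cite{IK,AIK}. Our multiplication step resembles Beaver's \cite{Be}. Simplifying a polynomial map after multiplying it by an identity map is a technique of Bass--Connell--Wright \cite{BCW}.

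\noindent\textbf{Summary for physics audience.} Already at $\mathrm N^2$MHV, and with enough external legs, nonplanar on-shell diagrams can imitate any rational map. Solving for the edge variables in terms of the matrix $C$ can require algebraic functions which are not expressible in radicals, and the poles and zeros of the form can be very far from products of minors. Our statements concern Grassmannian forms, before any kinematic delta functions are imposed.

\section{Graphs from linear constructions}\label{sec:constructions}

In this section we fix conventions, describe the graphs we will use, and make precise what it means for a graph to reveal one function and nothing else. Varieties and maps are defined over $\bQ$ unless we say otherwise.

\subsection{Boundary measurement and on-shell forms}

We follow \cite[Sections 2 and 5]{LPST}. Let $G$ be a bipartite graph with white boundary vertices $1,\dots,n$, internal white vertices $W$ and black vertices $B$, and suppose some matching covers $W\cup B$. Then $G$ has \emph{type $(k,n)$}, where $k=n+|W|-|B|$. Let $T_G$ be the torus of nonzero edge weights $(r_{bw})$, modulo rescaling all the edges at an internal vertex.

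Suppose the weighted adjacency matrix $(r_{bw})$ has a nonzero maximal minor which uses all the columns in $W$. Then there are vectors $v_w\in\bC^k$ on the white vertices, unique up to $\mathrm{GL}_k$, such that $v_1,\dots,v_n$ span $\bC^k$ and
\[
\sum_w r_{bw}v_w=0\qquad\text{for all } b\in B.
\]
We set $\bM^G(r):=[v_1\cdots v_n]\in\Gr_{k,n}$. By \cite[Lemma 2.20]{LPST}, this agrees with the definition by perfect matchings once the edge weights are multiplied by certain fixed signs. That translation of $T_G$ has no effect on anything below.

The graph $G$ is \emph{leafless} if each internal vertex of degree one is adjacent to a boundary vertex. It is \emph{reduced} if it is leafless and $\bM^G$ is generically finite onto $Y_G$. In that case $\omega_G:=\bM^G_*\eta_G$, where $\eta_G$ is the wedge of the $d\log$ forms of a basis of characters of $T_G$. These forms are defined up to sign. The pushforward along a dominant, generically finite map $\phi$ is the sum over its local inverses. Equivalently, $\phi_*(h\,\phi^*\nu)=\Tr(h)\,\nu$ for a rational top form $\nu$ on the target, where $\Tr$ is the trace of function fields.

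\subsection{Constructions}

Fix $k\ge3$. Let $e_1,\dots,e_k$ be the standard basis, and write $p_i$ for the $i$th coordinate of a vector $p$.

\begin{definition}
A \emph{construction} $\cC$ is a finite list of vectors, each declared \emph{internal} or \emph{boundary}. The list begins with the \emph{frame}
\[
e_1,\ \dots,\ e_k,\qquad e_{123}=e_1+e_2+e_3,\qquad u=e_{123}+e_4+\dots+e_k,
\]
in which only $e_{123}$ is internal. Each later vector is defined by an equation
\begin{equation}\label{eq:step}
p=p^{(0)}+t_1p^{(1)}+\dots+t_jp^{(j)},\qquad j\ge1,
\end{equation}
where the $p^{(i)}$ are distinct earlier entries of the list and the \emph{weights} $t_i$ are new indeterminates.

For each boundary vector $q$ after the frame we fix an index $j$ with $q_j\ne0$. The $k-1$ ratios $q_i/q_j$ with $i\neq j$ are the \emph{outputs} of $q$. Outputs are counted with repetition. We write $L(\cC)$ for the field generated over $\bQ$ by the weights, and $R(\cC)$ for the subfield generated by the outputs.
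\end{definition}

One should think of $R(\cC)$ as the field of known quantities. The \emph{graph of $\cC$} has one white vertex for each vector, internal or boundary as declared. It has one black vertex for each defining equation, including those of $e_{123}$ and $u$, joined to the vectors which occur in that equation.

\begin{lemma}\label{lem:graph}
Let $\cC$ have weights $t_1,\dots,t_\ell$, outputs $\xi_1,\dots,\xi_d$ and $n$ boundary vectors. Its graph $G$ has type $(k,n)$. There are coordinates $t_1,\dots,t_\ell,\lambda_2,\dots,\lambda_n$ on $T_G$ and an open subset $\bA^d\times\bG_m^{n-1}$ of $\Gr_{k,n}$ in which
\[
\bM^G(t,\lambda)=(\xi_1,\dots,\xi_d,\ h_2\lambda_2,\dots,h_n\lambda_n),\qquad
\eta_G=\bigwedge_i d\log t_i\wedge\bigwedge_a d\log\lambda_a,
\]
for some nonzero $h_a\in L(\cC)$. If $\bM^G$ is generically finite, then $G$ is reduced.
\end{lemma}

\begin{proof}
Match each black vertex to the vector it defines. This covers every vertex except $e_1,\dots,e_k$, so $G$ has type $(k,n)$. The corresponding maximal minor of the adjacency matrix is triangular and never vanishes on $T_G$.

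The edges of the frame form a tree. For each equation \eqref{eq:step}, add the two edges joining its black vertex to $p$ and to $p^{(0)}$. The result is a spanning tree of $G$, and the remaining edges correspond to the weights $t_i$. Thus every point of $T_G$ is obtained uniquely as follows. Choose nonzero values of the $t_i$, put the coefficients of the defining equations on the edges, and divide the edges at each boundary vertex $a\ge2$ by a scalar $\lambda_a$. Up to signs, the $t_i$ and $\lambda_a$ form a basis of characters, which gives the formula for $\eta_G$. The matrix $\bM^G(t,\lambda)$ has the boundary vectors of $\cC$ as columns, with the $a$th column multiplied by $\lambda_a$.

Now consider the matrices
\[
[\,e_1,\ \mu_2e_2,\ \dots,\ \mu_ke_k,\ \mu_{k+1}u,\ \mu_{k+2}v_{k+2},\ \dots,\ \mu_nv_n\,],
\]
where each $\mu_a$ is nonzero, and $v_a$ has a $1$ in the position chosen for the $a$th boundary vector and is otherwise arbitrary. Dividing row $i$ by $\mu_i$ for $2\le i\le k$ identifies this family with an open subset of the standard chart of $\Gr_{k,n}$. The free entries of the $v_a$, together with the $\mu_a$, are the required coordinates.

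Finally, $e_{123}$ and all black vertices have degree at least two. If another internal vector has degree one, then it is never used, and $\bM^G$ does not depend on the weights in its defining equation. So $G$ is leafless whenever $\bM^G$ is generically finite.
\end{proof}

\subsection{Neutral extensions and measurable functions}

An \emph{extension} $\cC'$ of $\cC$ is obtained by appending vectors to the list. We abbreviate the fields of $\cC$ and $\cC'$ by $L,R$ and $L',R'$. A system of \emph{tags} for the extension consists of an ordering $t_1,\dots,t_\ell$ of the new weights, not necessarily the order in which they appear, and elements
\begin{equation}\label{eq:tags}
c_i=a_it_i+b_i,\qquad a_i,b_i\in L(t_1,\dots,t_{i-1}),\quad a_i\ne0.
\end{equation}
Then $L(t_1,\dots,t_i)=L(c_1,\dots,c_i)$ for all $i$, so the tags can replace the new weights as coordinates.

\begin{definition}\label{def:measure}
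Let $\cC'$ be an extension of $\cC$ with $\ell$ new weights.
\begin{itemize}
\item It is \emph{neutral} if it has exactly $\ell$ new outputs $\xi_1,\dots,\xi_\ell$, and $R(\xi)=R(c)$ for some system of tags $c$.
\item It \emph{measures} $f\in L$ if it has exactly $\ell+1$ new outputs $\xi_1,\dots,\xi_\ell,\zeta$, and for some system of tags $c$ we have
\[
R(\xi)=R(c)\qquad\text{and}\qquad \zeta=\alpha f+\beta\quad\text{with }\alpha,\beta\in R(c),\ \alpha\ne0.
\]
\end{itemize}
We call $f$ \emph{measurable} in $\cC$ if some extension measures it.
\end{definition}

A neutral extension adjoins the same independent variables to $L$ and to $R$. An extension which measures $f$ does the same, and also adjoins $f$ to $R$. The count of outputs ensures that we never lose dimension in the Grassmannian unintentionally.

\begin{lemma}\label{lem:rules}
Let $\cC$ be a construction.
\begin{enumerate}
\item Let $\cC'$ be a neutral extension of $\cC$. Then any neutral extension of $\cC'$ is a neutral extension of $\cC$. If $f\in L$, and $\alpha f+\beta$ is measurable in $\cC'$ for some $\alpha,\beta\in R'$ with $\alpha\ne0$, then $f$ is measurable in $\cC$.
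\item Append internal vectors whose weights have tags $c_1,\dots,c_j$. Then measure, one after another, functions $g_1,\dots,g_j$ with $R(g_1,\dots,g_j)=R(c_1,\dots,c_j)$. The result is a neutral extension of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we concatenate the systems of tags of the successive extensions. For (1), let $\xi,c$ belong to $\cC'$ and let $\xi',c'$ belong to the second extension. Then
\[
R(\xi,\xi')=R'(\xi')=R'(c')=R(c,c').
\]
In the measuring case the remaining output is $\alpha'(\alpha f+\beta)+\beta'$, which has the required form. For (2), each of the $j$ measurements has one more output than it has weights. This balances the $j$ weights of the internal vectors. The final field of outputs is generated over $R$ by $g_1,\dots,g_j$ and the tags of the measurements, and hence by all the tags.
\end{proof}

The next lemma is the only place where we append boundary vectors.

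\begin{lemma}\label{lem:ratio}
If $p$ is a vector of $\cC$ with $p_j\ne0$, then $p_i/p_j$ is measurable for all $i\ne j$.
\end{lemma}

\begin{proof}
Append the boundary vector $q=p+\sum_{a\ne i,j}t_ae_a$, with chosen index $j$. Its outputs are the $k-2$ tags $(p_a+t_a)/p_j$, together with $\zeta=p_i/p_j$.
\end{proof}

\section{Arithmetic with generic edge weights}\label{sec:arithmetic}

An \emph{input} of a construction is an internal vector defined by $e_2+xe_3$, and we call its weight $x$ an \emph{input variable}. In this section we prove the following statement. The proof comes after three lemmas, which deal with products, slopes and sums.

\begin{proposition}\label{prop:all}
Let $k\ge4$. In any construction, every rational function over $\bQ$ in the input variables is measurable.
\end{proposition}

\subsection{Registers and products}

Call a vector \emph{flat} if it lies in the span of $e_1,e_2,e_3$. We write flat vectors as triples. A flat vector $p$ of $\cC$ is \emph{visible} if all the ratios $p_i/p_j$ with $p_j\neq0$ lie in $R$. Let $S=S(\cC)$ be the subfield of $R$ generated by these ratios, for all visible flat vectors. Both $R$ and $S$ can only grow when $\cC$ is extended.

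Let $p$ be flat with $p_j\ne0$, and let $\{i,j,l\}=\{1,2,3\}$. We can measure $p_i/p_j$ in such a way that it lands in $S'$. To do so, append the internal vector $p'=p+te_l$, measure the tag $p'_l/p'_j$, and then measure $p'_i/p'_j=p_i/p_j$. By Lemma~\ref{lem:rules} and its proof this extension measures $p_i/p_j$, and it makes $p'$ visible. We call this \emph{publishing} the ratio $p_i/p_j$.

\begin{definition}
A \emph{register} is a flat vector of $\cC$ of the form $(g,1,\gamma)$ with $\gamma\in S$. Its \emph{value} is $g\in L$.
\end{definition}

For example, $e_2$ is a register with value $0$.

\begin{lemma}\label{lem:product}
Let $k\ge3$. Let $g$ be the value of a register and let $x$ be an input variable. There is a neutral extension, of size depending only on $k$, which contains a register with value
\[
g'=\frac{(\varepsilon-x)(\delta-g)}{s}.
\]
Here $s,\delta,\varepsilon$ are three of its tags, and they lie in $S'$.
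\end{lemma}

\begin{proof}
Let the register be $(g,1,\gamma)$. Append the internal vectors
\begin{align*}
y&=e_3+te_1=(t,0,1),\\
z&=(g,1,\gamma)+sy=(g+st,\ 1,\ \gamma+s),\\
z'&=(0,1,x)+s'y=(s't,\ 1,\ x+s').
\end{align*}
Order the weights as $s,t,s'$, with tags $s$, $\delta=g+st$ and $\varepsilon=x+s'$. Publish the three ratios $\gamma+s$, $\delta$ and $\varepsilon$. Since $\gamma\in S$, the extension is neutral by Lemma~\ref{lem:rules}(2), and $s,\delta,\varepsilon\in S'$. So $z'$ is a register, and its value is $s't=(\varepsilon-x)(\delta-g)/s$.
\end{proof}

\subsection{Slopes}

We now show that any element of $S$ can be used as an exact coefficient. This is the only argument that uses a fourth coordinate directly.

\begin{lemma}\label{lem:slopes}
Let $k\ge4$, let $\rho\in S$, and let $(a,1,b)$ be a flat vector of $\cC$. Then $a-\rho b$ is measurable.
\end{lemma}

\begin{proof}
Append the internal vector $e_1+t_0e_2$ and measure $t_0$. This is a neutral extension. So by Lemma~\ref{lem:rules}(1) we may assume that $\cC$ has a visible flat vector with a ratio $t_0\ne0,1$.

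For a vector $p$ with $p_4\ne0$, put $\bar p_i=p_i/p_4$. Throughout the proof, $\{i,j,l\}=\{1,2,3\}$. Let $\Sigma_{ij}$ be the set of $\rho\in R$ with the following property: in every extension of $\cC$, and for every vector $p$ of that extension with $p_4\ne0$, the function $\bar p_j-\rho\bar p_i$ is measurable. We establish four rules. In (b)--(d) we start from an arbitrary such $p$, append internal vectors and measure their tags. This gives a neutral extension by Lemma~\ref{lem:rules}(2), and we conclude using Lemma~\ref{lem:rules}(1).

\smallskip
(a) \emph{We have $0\in\Sigma_{ij}$. If $\rho\in\Sigma_{ij}$ is nonzero, then $1/\rho\in\Sigma_{ji}$.} The first claim is Lemma~\ref{lem:ratio}. The second holds because $\bar p_j-\rho\bar p_i=-\rho(\bar p_i-\rho^{-1}\bar p_j)$.

\smallskip
(b) \emph{If $v$ is a visible flat vector of $\cC$ and $v_i\ne0$, then $\rho=v_j/v_i$ lies in $\Sigma_{ij}$.} Append $p'=p+tv$, and note that $p'_4=p_4$. Measure the tag $c=\bar p'_i$ by Lemma~\ref{lem:ratio}. By the same lemma, we can then measure
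\[
\bar p'_j=(\bar p_j-\rho\bar p_i)+\rho c.
\]
In particular, $v=e_{123}$ gives $1\in\Sigma_{ij}$.

\smallskip
(c) \emph{If $\rho\in\Sigma_{ij}$ and $\sigma\in\Sigma_{il}$ with $\sigma\neq0$, then $\rho/\sigma\in\Sigma_{lj}$.} Append $p'=p+te_i$. The function $c=\bar p'_l-\sigma\bar p'_i$ is a tag because $\sigma\ne0$, and we can measure it because $\sigma\in\Sigma_{il}$. Since $\rho\in\Sigma_{ij}$, we can then measure
\[
\bar p'_j-\rho\bar p'_i=\Bigl(\bar p_j-\frac\rho\sigma\,\bar p_l\Bigr)+\frac\rho\sigma\,c.
\]

\smallskip
(d) \emph{If $\rho\in\Sigma_{ij}$, then $1-\rho\in\Sigma_{lj}$.} Append $p'=p+te_i$ and $p''=p'+t'e_{123}$. Measure the tags $c=\bar p'_i$ and $c'=\bar p''_l$. We have $t'/p_4=c'-\bar p_l$. Since $\rho\in\Sigma_{ij}$, we can then measure
\[
\bar p''_j-\rho\bar p''_i=\bigl(\bar p_j-(1-\rho)\bar p_l\bigr)+(1-\rho)c'-\rho c.
\]

\smallskip
Rule (c) with $\sigma=1$ shows that $\Sigma_{ij}$ depends only on $j$; call it $\Sigma_j$. If $\rho\in\Sigma_j$ is nonzero, then (a) gives $1/\rho\in\Sigma_i$, and then $\rho\in\Sigma_l$. So all of these sets are equal to a single set $\Sigma$. It contains $0$, $1$ and $t_0$, and it is closed under division, multiplication and $\rho\mapsto1-\rho$. The identities
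\[
-1=\frac{1-t_0}{t_0(1-t_0^{-1})},\qquad \sigma-\rho=\sigma\Bigl(1-\frac\rho\sigma\Bigr)\quad(\sigma\ne0)
\]
show that $\Sigma$ is a field. By (b) it contains the generators of $S$, so $S\subset\Sigma$.

Finally, let $\rho$ and $(a,1,b)$ be as in the statement. Append the internal vector $p=(a,1,b)+te_4$ and measure the tag $t=p_4/p_2$. Since $\rho\in\Sigma_{31}$, the function $\bar p_1-\rho\bar p_3=(a-\rho b)/t$ is measurable in this neutral extension. Hence $a-\rho b$ is measurable in $\cC$.
\end{proof}

\subsection{Sums}

Adding registers introduces unwanted coefficients $s_i$. To cancel them we reverse the order of the steps. We first add fresh variables $a_i$ and publish the coefficients $s_i$ which arise. Only then do we tie $a_i$ to the $i$th register, using a slope that depends on $s_i$.

\begin{lemma}\label{lem:sum}
Let $k\ge4$. If $g_1,\dots,g_\ell$ are values of registers and $\rho_0,\dots,\rho_\ell\in S$, then $\rho_0+\sum_{i=1}^{\ell}\rho_ig_i$ is measurable.
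\end{lemma}

\begin{proof}
We may assume $\ell\ge1$, by including the register $e_2$. Let the $i$th register be $(g_i,1,\gamma_i)$. For each $i$, append the internal vectors
\begin{align*}
(g_i,1,b_i)&=(g_i,1,\gamma_i)+t_ie_3,\\
(a_i,1,b_i)&=(g_i,1,b_i)+t_i'e_1,\\
(a_i,1,\theta_i)&=(a_i,1,b_i)+t_i''e_3.
\end{align*}
Then put $z^{(0)}=e_3$, and append the internal vectors $z^{(i)}=z^{(i-1)}+s_i(a_i,1,\theta_i)$ for $i=1,\dots,\ell$. Order the $4\ell$ new weights with $s_1,\dots,s_\ell$ first, followed by the triples $t_i,t_i',t_i''$. As tags take the $s_i$ themselves, followed by the triples
\[
c_i=g_i-b_i,\qquad c_i'=a_i-\frac{\rho_i}{s_i}\,b_i,\qquad \theta_i.
\]

First publish all the $\theta_i$ and all the ratios
\[
\kappa_i=\frac{z^{(i)}_2}{z^{(i)}_3}=\frac{s_1+\dots+s_i}{1+s_1\theta_1+\dots+s_i\theta_i}.
\]
As a function of $s_i$, the ratio $\kappa_i$ is a M\"obius transformation with determinant $1+\sum_{h<i}s_h(\theta_h-\theta_i)$, which is nonzero. Thus $\bQ(\theta,\kappa)=\bQ(\theta,s)$. So the slopes $\rho_i/s_i$ lie in the field $S$ of the construction built so far, and Lemma~\ref{lem:slopes} lets us measure all the $c_i$ and $c_i'$. By Lemma~\ref{lem:rules}(2), the result $\cC'$ is a neutral extension of $\cC$.

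The coordinate $z_3^{(\ell)}$ is a nonzero element of $R'$, and
\[
z^{(\ell)}_1=\sum_is_ia_i=\sum_i\rho_ig_i+\sum_i(s_ic_i'-\rho_ic_i).
\]
The last sum lies in $R'$. Since $z_1^{(\ell)}/z_3^{(\ell)}$ is measurable by Lemma~\ref{lem:ratio}, Lemma~\ref{lem:rules}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $\Lambda\subset L$ be the $S$-linear span of $1$ and the values of all registers. It can only grow under extension. Let $x$ be an input variable. Lemma~\ref{lem:product}, applied to the register $e_2$, gives a neutral extension in which $x=\varepsilon-sg'/\delta$ lies in $\Lambda$. Applied next to a register with value $g$, it gives a neutral extension in which
\[
xg=sg'-\varepsilon\delta+\varepsilon g+\delta x
\]
lies in $\Lambda$. Hence if $f\in\Lambda$, then $xf\in\Lambda$ after a neutral extension. By induction, any given polynomial in the input variables lies in $\Lambda$ after a neutral extension. It is therefore measurable, by Lemmas~\ref{lem:sum} and \ref{lem:rules}(1).

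Now let $f=P/Q$ be a quotient of polynomials. Append a new input with variable $\tau$, and measure the polynomial $\tau Q$, which is a tag for $\tau$. In this neutral extension $\tau Q$ is a nonzero element of $R'$, and the polynomial $\tau P=(\tau Q)f$ is measurable. So $f$ is measurable by Lemma~\ref{lem:rules}(1).
\end{proof}

\begin{rem}\label{rem:last}
In the extension just built, the output $\zeta$ of Definition~\ref{def:measure} comes from the last step of Lemma~\ref{lem:sum}. It is the ratio $q_1/q_3$ for the boundary vector $q=z^{(\ell)}+\sum_{a\ne1,3}t_ae_a$, which is not used to define any other vector.
\end{rem}

\section{Universality of boundary measurement for $k\ge4$}\label{sec:main}

In this section we prove the main theorem. We write $d\log x$ for $d\log x_1\wedge\dots\wedge d\log x_m$.

\begin{theorem}\label{thm:main}
Fix $k\ge4$. Let $F=(F_1,\dots,F_r):\bA^m\dashrightarrow\bA^r$ be a rational map over $\bQ$, and let $Y$ be the closure of its image. Then for some $n$ and $N$ there are a graph $G$ of type $(k,n)$, a dense open subset $U\subset\bA^N$, a birational map $\psi:T_G\dashrightarrow\bA^m\times U$ and an open embedding $\iota:\bA^r\times U\hookrightarrow\Gr_{k,n}$ such that
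\begin{equation}\label{eq:main}
\bM^G=\iota\circ(F\times\id_U)\circ\psi.
\end{equation}
In particular $\iota^{-1}(Y_G)=Y\times U$. The graph $G$ is reduced if and only if $F$ is generically finite onto $Y$. In that case, writing $c_1,\dots,c_N$ for the coordinates on $U$, we have
\begin{equation}\label{eq:residue}
\Res_{c_1=\infty}\cdots\Res_{c_N=\infty}\ \iota^*\omega_G=\pm F_*(d\log x).
\end{equation}
\end{theorem}

Thus $G$ is top-cell exactly when $m=r$ and $F$ is dominant. In \eqref{eq:residue} we regard $\iota^*\omega_G$ as a rational form on $Y\times(\bP^1)^N$.

\begin{proof}
Let $\cC_0$ consist of the frame and $m$ inputs with variables $x_1,\dots,x_m$. Then $L(\cC_0)=\bQ(x)$ and $R(\cC_0)=\bQ$. By Proposition~\ref{prop:all}, each $F_j$ is measured by an extension of $\cC_0$. Append all $r$ of these extensions to $\cC_0$, using disjoint sets of new weights. Let $G$ be the graph of the resulting construction.

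Let $t_1,\dots,t_\ell$ be all the new weights and $c_1,\dots,c_\ell$ their tags. By Definition~\ref{def:measure}, the outputs can be listed as $\xi_1,\dots,\xi_\ell,\zeta_1,\dots,\zeta_r$, where
\[
\bQ(\xi_1,\dots,\xi_\ell)=\bQ(c_1,\dots,c_\ell),\qquad \zeta_j=\alpha_j(c)F_j(x)+\beta_j(c),\qquad\alpha_j\ne0.
\]
Put $N=\ell+n-1$. In the notation of Lemma~\ref{lem:graph}, continue the list $t$ by $\lambda_2,\dots,\lambda_n$, and continue both of the lists $c$ and $\xi$ by $h_2\lambda_2,\dots,h_n\lambda_n$. Then \eqref{eq:tags} holds for all $i\le N$, with $L=\bQ(x)$. So $\psi=(x,c)$ is a birational map from $T_G$ to $\bA^m\times\bA^N$.

The map $c\mapsto\xi(c)$ from $\bA^N$ to $\bA^\ell\times\bG_m^{n-1}$ is birational. Choose a dense open set $U$ on which it is an open embedding, and on which all the $\alpha_j^{\pm1}$ and $\beta_j$ are regular. In the chart of Lemma~\ref{lem:graph}, let $\iota(y,c)$ be the point with coordinates $\xi(c)$ and $\alpha_j(c)y_j+\beta_j(c)$. Then $\iota$ is an open embedding and \eqref{eq:main} holds. The claim about reducedness follows from \eqref{eq:main} and Lemma~\ref{lem:graph}.

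We turn to the form. By \eqref{eq:tags} we have $t_i=(c_i-b_i)/a_i$, where $a_i$ and $b_i$ are functions of $x,c_1,\dots,c_{i-1}$. Their differentials drop out of the wedge product, so
\begin{equation}\label{eq:eta}
\eta_G=\pm\,d\log x\wedge\bigwedge_{i=1}^N\frac{dc_i}{c_i-b_i(x,c_1,\dots,c_{i-1})}.
\end{equation}
Suppose $F$ is generically finite. Write $d\log x=h\,F^*\nu$, where $\nu$ is a rational top form on $Y$. Let $\sigma$ range over the $\bQ(Y)$-embeddings of $\bQ(x)$ into an algebraic closure of $\bQ(Y)$, and extend each $\sigma$ by fixing the $c_i$. Then
\[
\iota^*\omega_G=\pm\sum_\sigma\sigma(h)\,\nu\wedge\bigwedge_{i=1}^N\frac{dc_i}{c_i-\sigma(b_i)}.
\]
In each summand only the last factor involves $c_N$, and it has a simple pole at $c_N=\infty$ with residue $-1$. The same then holds for $c_{N-1}$, and so on. The iterated residue is therefore $\pm\sum_\sigma\sigma(h)\nu=\pm F_*(d\log x)$.
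\end{proof}

\begin{eg}
The map $F(x)=x^5-x$ has four simple critical points with distinct critical values, so its monodromy group is $S_5$. It gives a top-cell graph of type $(4,n)$ whose boundary measurement map cannot be inverted in radicals.
\end{eg}

\section{Consequences for on-shell varieties and forms}\label{sec:consequences}

In this section we apply Theorem~\ref{thm:main} to the questions from the introduction. We fix $k\ge4$, except in Theorem~\ref{thm:degree}, and allow $n$ to vary.

\subsection{On-shell varieties and cluster structures}

Recall that an irreducible variety $X$ is \emph{unirational over $\bQ$} if there is a dominant rational map $\bA^m\dashrightarrow X$ over $\bQ$. After restricting to a general affine subspace, we may assume that this map is generically finite.

\begin{cor}\label{cor:varieties}
An irreducible affine variety $X$ is unirational over $\bQ$ if and only if there are a reduced graph $G$ of type $(k,n)$ and a dense open subset $U$ of an affine space such that $X\times U$ is isomorphic to an open subset of $Y_G$. Moreover:
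\begin{enumerate}
\item some on-shell varieties are neither normal nor Cohen--Macaulay;
\item every finite group is the Galois group of an extension $\bC(T_G)/\bC(Y_G)$ with $G$ reduced;
\item some on-shell varieties are not stably rational over $\bC$. For these, no dense open subset of $Y_G$ or of its affine cone has a cluster structure.
\end{enumerate}
\end{cor}

\begin{proof}
If $X\subset\bA^r$ is closed and unirational, apply Theorem~\ref{thm:main} to a generically finite parametrization of $X$. Conversely, if $X\times U$ is open in $Y_G$, then $T_G$ dominates $X$.

For (1), take $F=(x_1^4,\,x_1^3x_2,\,x_1x_2^3,\,x_2^4)$. Its image is the cone over a smooth rational quartic in $\bP^3$, which is neither normal nor Cohen--Macaulay. For (2), let a finite group $\Gamma$ act on $\bA^{|\Gamma|}$ by the regular representation, and let the $F_j$ generate the ring of invariants. For (3), Saltman \cite{Sa} constructed finite groups $\Gamma$ for which the field of invariants of this action over $\bC$ has nonzero unramified Brauer group, and so is not stably rational. The function field of a variety with a cluster structure is freely generated by any one cluster, so such a variety is rational.
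\end{proof}

\subsection{Poles and zeros of top-cell forms}

For $k=2$, every pole of a top-cell form is the zero set of a Pl\"ucker coordinate \cite[Theorem 6.6]{LPST}. For $k\ge4$ we can say exactly which stable birational types occur.

\begin{cor}\label{cor:poles}
An irreducible variety $X$ is stably birational over $\bQ$ to an irreducible polar divisor of $\omega_G$, for some top-cell graph $G$ of type $(k,n)$, if and only if $X$ is unirational over $\bQ$.
\end{cor}

\begin{proof}
Suppose $X$ is unirational. We may assume that $m=\dim X\ge1$. Embed $\bQ(X)$ in $\bQ(x_1,\dots,x_m)$. Choose a transcendence basis $F_1,\dots,F_m$ of $\bQ(X)$ and a primitive element $F_{m+1}$ over it. The closure $Y\subset\bA^{m+1}$ of the image of $F$ is a hypersurface birational to $X$.

We first arrange that $F_*(d\log x)\ne0$. At a fixed general point $y\in Y$, the pushforward of $\bigwedge_i d\log(x_i-a_i)$ is a linear combination, with nonzero coefficients, of the products $\prod_i(x_i-a_i)^{-1}$ for $x\in F^{-1}(y)$. For distinct points $x$ these are linearly independent functions of $a$. So the pushforward is nonzero for some $a\in\bQ^m$, and we translate the coordinates $x$ by this $a$.

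Let $G$ be the graph given by Theorem~\ref{thm:main}. By \eqref{eq:residue}, $\omega_G\ne0$. Let $q$ be the boundary vector which carries the output $\zeta_{m+1}$, as in Remark~\ref{rem:last}. Add a term $\tau e_1$ to its defining equation, and call the new graph $G'$. In the coordinates of Theorem~\ref{thm:main}, the map $\bM^{G'}$ is
\[
(x,c,\tau)\mapsto\bigl(F_1(x),\dots,F_m(x),\ F_{m+1}(x)+h(x,c)\,\tau,\ c\bigr)
\]
for some $h\ne0$. It is dominant and generically finite, so $G'$ is top-cell. Using $y_{m+1}=F_{m+1}+h\tau$ as a coordinate in place of $\tau$, we get
\[
\eta_{G'}=\pm\,\eta_G\wedge\frac{dy_{m+1}}{y_{m+1}-F_{m+1}(x)}.
\]
The form $\omega_{G'}$ is the sum of this expression over the local inverses of $(F_1,\dots,F_m)$. Its residue along a local branch of $Y\times U$ is the sum of $\pm\eta_G$ over those inverses which $F$ maps to that branch. This is $\pm\omega_G\ne0$, so $Y_G$ is a polar divisor of $\omega_{G'}$.

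Conversely, let $D$ be an irreducible polar divisor of a top-cell form $\omega_G$. Normalize $\Gr_{k,n}$ in the field $\bQ(T_G)$. The trace of a regular form under a finite map is regular, so $\eta_G$ has a pole along a prime divisor $\tilde D$ lying over $D$. It is a standard fact that the divisorial valuations along which the invariant form of a torus has a pole are the toric ones; they are the log canonical places of a toric pair. So $\tilde D$ is birational to a split torus, and $D$ is unirational over $\bQ$.
\end{proof}

The zeros are unrestricted even in degree one, which is the case emphasized in \cite{LPST}.

\begin{cor}\label{cor:zeros}
Let $Z\subset\bA^m$ be an irreducible hypersurface and let $e\ge1$. There is a top-cell graph $G$ of type $(k,n)$ with $\deg\bM^G=1$, and an open subset $\bA^1\times\bA^m\times U$ of $\Gr_{k,n}$, such that $\omega_G$ vanishes to order at least $e$ along $\bA^1\times Z\times U$.
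\end{cor}

\begin{proof}
Let $P$ be the equation of $Z$. After a translation, $Z$ is not a coordinate hyperplane. Apply Theorem~\ref{thm:main} to the birational map
\[
F(x_0,x_1,\dots,x_m)=\Bigl(\frac{x_0-1}{P(x_1,\dots,x_m)^e},\ x_1,\dots,x_m\Bigr).
\]
Its inverse has $x_0=1+y_0P^e$. So \eqref{eq:eta} gives
\[
\iota^*\omega_G=\pm\frac{P^e\,dy_0\wedge\dots\wedge dy_m}{(1+y_0P^e)\,y_1\cdots y_m}\wedge\bigwedge_{i=1}^N\frac{dc_i}{c_i-b_i}.
\]
Since $b_i$ does not involve $c_i$, the function $c_i-b_i$ has order at most zero along $\{P=0\}$. The claim follows.
\end{proof}

\subsection{Degree and reducedness}

Top-cell graphs with $k=2$ have degree one \cite[Proposition 6.3]{LPST}. The next result does not use Lemma~\ref{lem:slopes}, so it covers all larger $k$. It rests on the classical interpretation of the permanent as an intersection number, which also underlies the hardness of mixed volumes \cite{DGH}.

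\begin{theorem}\label{thm:degree}
Fix $k\ge3$. Let $A$ be an $m\times m$ matrix of nonnegative integers with $\per A>0$. In time polynomial in the sum of the entries of $A$, one can construct a top-cell graph $G$ of type $(k,n)$ with
\[
\deg\bM^G=\per A.
\]
Hence every positive integer is the degree of a top-cell graph, and computing this degree is $\#\mathrm P$-hard.
\end{theorem}

\begin{proof}
Start with the frame and inputs $x_1,\dots,x_m$. For each row $j$, list the variables as $x_{i_1},\dots,x_{i_\ell}$, with $x_i$ repeated $A_{ji}$ times. Apply Lemma~\ref{lem:product} repeatedly, starting from the register $e_2$. This produces registers with values
\[
g_0=0,\qquad g_h=(\varepsilon_h-x_{i_h})(\delta_h-g_{h-1})/s_h\quad(1\le h\le\ell).
\]
Put $f_j=g_\ell$, and measure it by Lemma~\ref{lem:ratio}. Let $G$ be the graph obtained by doing this for all rows. As in the proof of Theorem~\ref{thm:main}, the map $\bM^G$ is birationally equivalent to
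\[
(x,c)\mapsto(f_1(x,c),\dots,f_m(x,c),c),
\]
where the list $c$ includes all the $s_h,\delta_h,\varepsilon_h$. Different rows use disjoint sets of these parameters.

The polynomial $f_j$ has degree at most $A_{ji}$ in $x_i$. After homogenizing, $f_j=y_j$ defines a family of divisors $D_j$ of multidegree $(A_{j1},\dots,A_{jm})$ on $(\bP^1)^m$. Its equation is affine in $\delta_1$, and the coefficient of $\delta_1$ is the homogenization of $\pm\prod_h(\varepsilon_h-x_{i_h})/s_h$. So a general member of the family misses any given point of $(\bP^1)^m$, and hence meets any given subvariety properly.

Choosing $D_1,\dots,D_m$ in turn, we can make their intersection finite and disjoint from the complement of $\bA^m$. These conditions are open, so they hold for general $(y,c)$. Counted with multiplicity, the intersection has $\per A$ points, since $\per A$ is the coefficient of $H_1\cdots H_m$ in $\prod_j\sum_iA_{ji}H_i$. As $\per A>0$, the map is dominant and generically finite, and by generic smoothness all multiplicities are one. So $G$ is top-cell of degree $\per A$.

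The case $m=1$ gives every positive integer. The permanent of a $0/1$ matrix is $\#\mathrm P$-hard to compute \cite{Val}, while its vanishing can be tested in polynomial time. This gives the last claim.
\end{proof}

\emph{Edmonds' problem} \cite{Ed} asks, given square integer matrices $A_1,\dots,A_m$ of the same size, whether $\det(\sum_ix_iA_i)$ is a nonzero polynomial. No deterministic polynomial-time algorithm is known for it, and finding one would imply new circuit lower bounds \cite{KI}. The Hall-type criterion of \cite{LPST} for $k=2$ can be checked in polynomial time. The next corollary shows that any such criterion for $k\ge4$ would solve Edmonds' problem.

\begin{cor}\label{cor:edmonds}
Given an instance of Edmonds' problem, one can construct in polynomial time a graph of type $(k,n)$ which is top-cell if the determinant is nonzero, and which is not reduced otherwise.
\end{cor}

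\begin{proof}
Put $A(x)=\sum_ix_iA_i$. The map $(x,y)\mapsto(x,A(x)y)$, between affine spaces of equal dimension, is generically finite if and only if $\det A(x)\ne0$. Apply Horner's rule to the binary digits of the matrix entries. This exhibits each entry of $A(x)y$ as the last term of a sequence $h_0,\dots,h_p$ of polynomial length, where $h_0=0$ and each later $h_a$ is either $2h_{a-1}$ or $h_{a-1}\pm x_iy_j$. Introduce new variables $z_0,\dots,z_p$, and replace this entry by the $p+2$ components
\[
z_0,\qquad z_a-2z_{a-1}\ \text{ or }\ z_a-z_{a-1}\mp x_iy_j\quad(1\le a\le p),\qquad z_p.
\]
In the variables $z_a'=z_a-h_a$, the first $p+1$ components are independent linear forms in $z'$, and the last is $h_p+z_p'$. Doing this for every entry gives a map $F$ which equals the original map times an identity map, up to automorphisms of the source and target.

Up to renaming variables, each component of $F$ is one of four fixed polynomials. For each of the four, fix once and for all an extension which measures it, starting from the frame and the inputs it involves. Unused inputs do not affect Definition~\ref{def:measure}, so the proof of Theorem~\ref{thm:main} can use copies of these four extensions. The resulting graph is built in polynomial time and has the required property.
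\end{proof}

\subsection{Outlook}

Theorem~\ref{thm:main} holds for $k\ge4$, and it fails for $k=2$ because top-cell graphs then have degree one. We do not know whether it holds for $k=3$. An analogue of Lemma~\ref{lem:slopes} would suffice, but we have not found one. In particular, it remains possible that all on-shell varieties in $\Gr_{3,n}$ are rational, and that reduced graphs of type $(3,n)$ have a combinatorial description.

Our graphs have many boundary vertices, and it would be good to know the smallest $n$ for which an irrational on-shell variety exists. One can also ask which graphs give canonical forms of positive geometries in the sense of \cite{AHBL}. By Corollary~\ref{cor:poles}, a theory covering all top-cell graphs would have to allow boundary components which are not stably rational.

\begin{thebibliography}{AGPR}

\bibitem[AGPR]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy and S. Ramassamy. Vector-relation configurations and plabic graphs. \emph{Selecta Math.} 30 (2024).

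\bibitem[AIK]{AIK} B. Applebaum, Y. Ishai and E. Kushilevitz. Cryptography in $\mathrm{NC}^0$. \emph{SIAM J. Comput.} 36 (2006), 845--888.

\bibitem[AHBL]{AHBL} N. Arkani-Hamed, Y. Bai and T. Lam. Positive geometries and canonical forms. \emph{JHEP} 11 (2017), 039.

\bibitem[AH+16]{AH16} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka. \emph{Grassmannian Geometry of Scattering Amplitudes}. Cambridge University Press, 2016.

\bibitem[AH+15]{AH15} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Postnikov and J. Trnka. On-shell structures of MHV amplitudes beyond the planar limit. \emph{JHEP} 06 (2015), 179.

\bibitem[BCW]{BCW} H. Bass, E. Connell and D. Wright. The Jacobian conjecture: reduction of degree and formal expansion of the inverse. \emph{Bull. Amer. Math. Soc.} 7 (1982), 287--330.

\bibitem[Be]{Be} D. Beaver. Efficient multiparty protocols using circuit randomization. \emph{CRYPTO '91}, Lecture Notes in Comput. Sci. 576, Springer, 1992, 420--432.

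\bibitem[BFGW]{BFGW} J. Bourjaily, S. Franco, D. Galloni and C. Wen. Stratifying on-shell cluster varieties: the geometry of non-planar on-shell diagrams. \emph{JHEP} 10 (2016), 003.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev. Hypertrees, projections, and moduli of stable rational curves. \emph{J. Reine Angew. Math.} 675 (2013), 121--180.

\bibitem[DGH]{DGH} M. Dyer, P. Gritzmann and A. Hufnagel. On the complexity of computing mixed volumes. \emph{SIAM J. Comput.} 27 (1998), 356--400.

\bibitem[Ed]{Ed} J. Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards} 71B (1967), 241--245.

\bibitem[FGPW]{FGPW} S. Franco, D. Galloni, B. Penante and C. Wen. Non-planar on-shell diagrams. \emph{JHEP} 06 (2015), 199.

\bibitem[GL]{GL} P. Galashin and T. Lam. Positroid varieties and cluster algebras. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023), 859--884.

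\bibitem[Ha]{Ha} A. Hansson. Generic local identifiability does not imply generic global identifiability in linear dynamic networks. arXiv:2610.18228 (2026).

\bibitem[IK]{IK} Y. Ishai and E. Kushilevitz. Randomizing polynomials: a new representation with applications to round-efficient secure computation. \emph{Proc. 41st FOCS} (2000), 294--304.

\bibitem[KI]{KI} V. Kabanets and R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Comput. Complexity} 13 (2004), 1--46.

\bibitem[KLS]{KLS} A. Knutson, T. Lam and D. Speyer. Positroid varieties: juggling and geometry. \emph{Compos. Math.} 149 (2013), 1710--1752.

\bibitem[LOST]{LOST} A. Lisitsyn, U. Oktem, M. Sherman-Bennett and J. Trnka. Grassmannian geometries for non-planar on-shell diagrams. arXiv:2512.25005 (2025).

\bibitem[LPST]{LPST} A. Lisitsyn, E. Pratt, M. Sherman-Bennett and J. Trnka. A mathematical perspective on nonplanar on-shell forms. arXiv:2610.10041 (2026).

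\bibitem[Mn]{Mn} N. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[Po]{Po} A. Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764 (2006).

\bibitem[Sa]{Sa} D. Saltman. Noether's problem over an algebraically closed field. \emph{Invent. Math.} 77 (1984), 71--84.

\bibitem[Vak]{Vak} R. Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. \emph{Invent. Math.} 164 (2006), 569--590.

\bibitem[Val]{Val} L. Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979), 189--201.

\end{thebibliography}

\end{document}
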